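\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\def\Irr{{\rm Irr}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\PSL{\mathrm{PSL}}
\def\PGL{\mathrm{PGL}}
\def\PSU{\mathrm{PSU}}
\def\wt{\mathrm{wt}}
\def\diag{\mathrm{diag}}
\def\F{\mathbb{F}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\tH{\widetilde{H}}
\def\hH{\widehat{H}}
\def\bF{\overline{F}}
\def\bV{\overline{V}}

\begin{document}

\title{On Frobenius graphs of diameter $3$ \\
for maximal subgroups of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subgroup $H$ of a finite group $G$ is rich if every irreducible character
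of $G$ occurs in $1_H^G$.
For large $n$ and all $q$, we classify the rich maximal subgroups of
$\PSL_n(q)$ and show that their Frobenius graphs have diameter $3$.
A bounded number of types is left undecided,
and only when $q$ is at most a fixed power of $n$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group, and let $H$ be a proper subgroup.
The vertices of the \emph{Frobenius graph} $\Gamma(G,H)$ are the irreducible
characters of $G$ and those of $H$,
and $\chi \in \Irr(G)$ is joined to the constituents of its restriction
$\chi_H$.
Breuer, H\'ethelyi, Horv\'ath and K\"ulshammer~\cite{BHHK} call $H$ a
\emph{diameter three subgroup} if this graph has diameter $3$,
and they call $H$ \emph{rich} if $[\chi_H,1_H] \neq 0$ for all
$\chi \in \Irr(G)$.
By \cite[Proposition~2.2]{BHHK}, a nontrivial subgroup $H$ is a diameter three
subgroup if and only if

\begin{itemize}
\item $H$ is rich, and
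\item $[\varphi^G,\psi^G] \neq 0$ for all $\varphi,\psi \in \Irr(H)$.
\end{itemize}

We are interested in maximal subgroups, that is, in primitive permutation
groups whose permutation character contains every irreducible character.
Such a group is simple \cite[Corollary~2.13]{BHHK}.
Alternating groups give no examples \cite[Proposition~3.2]{BHKS},
and the sporadic examples are listed in \cite[Table~4]{BHHK}.
This leaves the groups of Lie type.
Computed examples in nine of them, all of rank at most $2$,
appear in \cite[Table~3]{BHHK},
and we know of no classification in unbounded rank.
The second condition above is related to subgroup depth,
which Burness~\cite{Burness} has studied in simple groups by means of
base sizes.
Permutation characters on the cosets of certain tori were considered by
Heide, Saxl, Tiep and Zalesski~\cite{HSTZ}.

Our main result, Theorem~\ref{main}, treats $\PSL_n(q)$ for large $n$ and
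arbitrary $q$.
Apart from a bounded number of types, it decides for each maximal subgroup
whether it is a diameter three subgroup,
by an elementary condition on $n$, $q$ and the type.
For maximal subgroups of order at most $|G|^c$, where $c>0$ is an absolute
constant, the answer can be read off from the orbits on vectors
(Corollary~\ref{two}).
For $q > (n+1)^C$, with $C$ absolute, no type is left undecided
(Corollary~\ref{complete}).

Characters of large degree are handled by the bounds of Larsen and
Tiep~\cite{LT}.
These bounds do not suffice for the other characters,
whose degrees can be much smaller than $|H|$.
For them we construct fixed vectors from pairs of matrices
that we call test pairs.
We use the classification of finite simple groups, but no computer
calculations.

Section~\ref{sect:large} deals with characters of large degree,
and Section~\ref{sect:classical} applies this to small maximal subgroups of
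all classical groups.
Section~\ref{sect:level} introduces test pairs,
Section~\ref{sect:pairs} constructs them,
and Section~\ref{sect:linear} contains the classification.
Consequences and open cases are collected in Section~\ref{sect:final}.

Throughout, $V$ is a vector space of dimension $n$ over $F = \F_q$,
where $q$ is a power of the prime $p$.
We write $\bF$ for an algebraic closure of $F$, and $\bV = V \otimes \bF$.
A number is \emph{large} if it exceeds a suitable absolute constant,
and $n$ is always assumed to be large.
By Aschbacher's theorem, a maximal subgroup of a simple classical group
belongs to one of the geometric classes $\cC_1, \ldots, \cC_8$ or to the
class $\cS$ of almost simple, absolutely irreducible subgroups.
We use the definitions in \cite[\S 1.2 and Chapter~4]{KL}.

\section{Characters of large degree}\label{sect:large}

In this section and the next, $G$ is a simple classical group with natural
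module $V$. (In the unitary case, $q$ is thus a square.)
The \emph{support} $\nu(g)$ of $g \in \PGL(V)$ is the least codimension
in $\bV$ of an eigenspace of a preimage of $g$.
It is a class function that vanishes only at $1$, and we have
$\nu(g^{-1}) = \nu(g)$ and $\nu(gh) \leq \nu(g) + \nu(h)$.
By \cite[Theorem~A]{LT}, in the form proved in Section~5 of that paper,
there is an absolute constant $\sigma > 0$ such that
\begin{equation}\label{LT}
   |\chi(g)| \leq \chi(1)^{1 - \sigma \nu(g)/n}
   \qquad \mbox{for all } \chi \in \Irr(G), \ g \in G.
\end{equation}

\begin{definition}
Let $r > 0$.
A subgroup $H$ of $\PGL(V)$ has \emph{growth at most $r$} if,
for every integer $s \geq 0$,
it has at most $q^{rs}$ elements of support at most $s$.
\end{definition}

We compare $\chi(1)$ with the other values of $\chi$ on $H$,
as is done for tori in~\cite{HSTZ}.

\begin{prop}\label{largedegree}
Let $H \leq G$ have growth at most $r$,
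and let $\chi \in \Irr(G)$ satisfy $\chi(1) \geq q^{2rn/\sigma}$.
Then every $\varphi \in \Irr(H)$ is a constituent of $\chi_H$.
\end{prop}

\begin{proof}
List the elements $h_1 = 1, h_2, \ldots$ of $H$ by increasing support.
Then $i \leq q^{r\nu(h_i)}$, so~(\ref{LT}) gives
$|\chi(h_i)|/\chi(1) \leq q^{-2r\nu(h_i)} \leq i^{-2}$.
Hence
\[
   |H| \cdot [\chi_H,\varphi] \geq
   \chi(1)\varphi(1)\Big(1 - \sum_{i \geq 2} i^{-2}\Big) > 0. \qedhere
\]
\end{proof}

\begin{cor}\label{slow}
A nontrivial proper subgroup of $G$ of growth at most $\sigma/10$ is a
diameter three subgroup.
\end{cor}

\begin{proof}
By the Landazuri--Seitz bounds \cite[Theorem~5.3.9]{KL}, every nontrivial
$\chi \in \Irr(G)$ has degree at least $q^{n/5}$.
So Proposition~\ref{largedegree} applies to all of them.
\end{proof}

Support estimates like the following are familiar from the study of fixed
point ratios, cf.~\cite{LS99}.

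\begin{lem}\label{growth}
In each of the following cases, $H \leq \PGL(V)$ has growth at most $r$.
\begin{itemize}
\item[(i)]
  $H$ preserves a decomposition of $V$ into $t$ summands of dimension $m$,
  and $r = 4m + 5\log_2 n$.
\item[(ii)]
  $H \leq \PGL_a(q) \times \PGL_b(q)$ acts on $V = F^a \otimes F^b$,
  $a \leq b$, and $r = 4b/a$.
\item[(iii)]
  $H \leq \PGL_a(q) \wr S_t$ acts on $V = (F^a)^{\otimes t}$,
  and $r = 5(ta^2+t^2)/n$.
\item[(iv)]
  $H \leq \PGL_n(q_0)$ where $q = q_0^k$, and $r = 2n/k$.
\item[(v)]
  $H \in \cC_6$, and $r = O((\log n)^2/n)$.
\item[(vi)]
  $H \in \cS$ has socle $S$, and $r = O((\log_q |S|)/n)$.
\end{itemize}
\end{lem}

\begin{proof}
For real $s \geq 0$, the group $\PGL_n(q)$ has at most $q^{2ns}$ elements of
support at most $s$.
This is clear for $s \geq n/2$.
For $s < n/2$, the largest eigenspace is unique and hence defined over $F$,
so the element has a preimage $h$ such that $h-1$ has rank at most $s$.
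There are at most $q^{2ns}$ such matrices.
This count, which is valid in every dimension, gives~(iv).

(i) If $s \geq n/2$ then $|H| \leq q^{mn}t^t \leq q^{2ms}t^{2s}$.
Otherwise we count matrices $h$ as above.
If $h$ moves $u$ summands then $h-1$ has rank at least $um/2$,
so $um \leq 2s$.
There are at most $t^{4s}$ choices for the permutation of the summands,
and then at most $q^{um^2} \leq q^{2ms}$ choices for $h$ on the moved
summands.
On the remaining ones, $h-1$ is a sum of $s$ matrices of rank at most $1$,
each supported on one summand.
This leaves at most $(tq^{2m})^s$ choices.
The total is at most $q^{4ms}t^{5s}$.

(ii) Triangularizing $g_2$ shows that $\nu(g_1 \otimes g_2) \geq b\nu(g_1)$,
and similarly $\nu(g_1 \otimes g_2) \geq a\nu(g_2)$.
Thus the number in question is at most $q^{2as/b + 2bs/a}$.

(iii) Suppose that $h \in H$ maps the $i$-th factor to the $l$-th one,
$l \neq i$, by an isomorphism $\alpha$.
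Choose a subspace $A_i$ of dimension $\lfloor a/2 \rfloor$ in the $i$-th
factor, and a complement $A_l$ of $\alpha(A_i)$ in the $l$-th factor.
Let $T$ be the tensor product of $A_i$, $A_l$ and the other factors.
Then $T \cap hT = 0$, so $\nu(h) \geq \dim T \geq 2n/9$.
For $s < 2n/9$, we therefore count only elements of $\PGL_a(q)^t$,
and we get at most $q^{2ta^2s/n}$ as in~(ii).
For $s \geq 2n/9$, use $|H| \leq q^{ta^2+t^2}$.

(v) Here $H$ normalizes a self-centralizing elementary abelian subgroup $E$
of order $n^2$ in $\PGL(V)$, whose nontrivial elements have support at least
$n/2$.
Each $h \in H \setminus E$ has a nontrivial commutator with an element of
$E$, so $\nu(h) \geq n/4$.
Moreover, $|H| \leq n^{2+4\log_2 n}$.

(vi) Write $S = \langle x, y \rangle$, and set
$A = \{ g \in S : \nu(g) \leq 2s \}$.
Since $C_H(S) = 1$, the map $h \mapsto ([h,x],[h,y])$ is injective.
Hence at most $|A|^2$ elements of $H$ have support at most $s$,
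and we may assume $A \neq \{1\}$.
By \cite[Theorem~1.1]{LS01}, the normal subset $A$ satisfies $A^l = S$ for
some $l = O(\log |S| / \log |A|)$.
As $x$ and $y$ have no common eigenvector in $\bV$, we get
$n \leq \nu(x) + \nu(y) \leq 4sl$.
Thus $\log |A| = O((s \log |S|)/n)$.
\end{proof}

\section{Small maximal subgroups of classical groups}\label{sect:classical}

Most members of $\cS$ have very small order.
The following consequence of known degree bounds is sufficient for us.
The members of order at least $q^n$ are determined in~\cite{BW}.

\begin{lem}\label{classS}
Let $\varepsilon > 0$, and let $n$ be large in terms of $\varepsilon$.
If $H \in \cS$ has socle $S$ and $|S| > q^{\varepsilon n}$,
then one of the following holds.
\begin{itemize}
\item[(a)]
  $S$ is alternating, and $V$ is the fully deleted permutation module.
\item[(b)]
  $S$ is classical over $\F_Q$, with natural module $U$,
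  where $Q \leq q$ is a power of $p$.
  Up to duality and Frobenius twist, $\bV$ is a composition factor of
  $U$, $U \otimes U$ or $U \otimes U^*$.
\item[(c)]
  $S$ is classical over $\F_Q$, with natural module $U$,
  where $Q \leq q^2$ is a power of $p$.
  The module $\bV$ is a tensor product of two factors,
  each a Frobenius twist of $U$ or $U^*$.
\end{itemize}
\end{lem}

\begin{proof}
Since $|S|$ is large, $S$ is not sporadic and has no exceptional multiplier.
If $S = A_m$ then $n < (m \log_2 m)/\varepsilon$.
Faithful modules of the double cover have dimension exponential in $m$
\cite[\S 5.3]{KL},
and the only nontrivial irreducible $A_m$-module of dimension at most
$m(m-5)/4$ is the one in~(a), by \cite[Theorem~7]{James83}.
If $S$ is of Lie type in a characteristic other than $p$,
the Landazuri--Seitz bounds give $\log |S| = O((\log n)^2)$,
which is impossible.

So let $S$ be of Lie type over $\F_Q$, where $Q = p^e$, and write $q = p^f$.
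By Steinberg's tensor product theorem \cite[\S 5.4]{KL},
$\bV$ is a tensor product of the $p^i$-th Frobenius twists of restricted
modules, one for each $i$ modulo $e$.
Suppose that $N$ of them are nontrivial.
As $\bV$ is defined over $F$, the set of their positions is invariant
under adding $f$. Hence $N \geq e/f$, that is, $Q \leq q^N$.
Let $d$ be the least dimension of a nontrivial irreducible module for the
underlying algebraic group.
Then $|S| \leq Q^{d^2}$ and $n \geq d^N$, so
\[
   \varepsilon n < N d^2 \leq (\log_2 n)\, n^{2/N}.
\]
This forces $N \leq 2$ and $n < 2d^2/\varepsilon$.
Therefore $S$ is classical, and its rank $\ell$ is large in terms of
$\varepsilon$.
By \cite[Theorem~5.1]{Luebeck}, the nontrivial restricted modules of dimension
at most $\ell^3/8$ are, up to duality, $U$ and composition factors of
$U \otimes U$ or $U \otimes U^*$ of dimension at least $d^2/3$.
The latter cannot occur if $N = 2$.
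\end{proof}

\begin{thm}\label{classical}
There is an absolute constant $C$ with the following property.
Let $G$ be a simple classical group of dimension $n \geq C$.
Then a maximal subgroup $H$ of $G$ is a diameter three subgroup in each of
these cases:
\begin{itemize}
\item[(i)] $H \in \cC_5$ belongs to a subfield of index $k \geq Cn$,
\item[(ii)] $H \in \cC_6$,
\item[(iii)] $H \in \cC_7$ has at least three tensor factors,
\item[(iv)] $H \in \cS$ is not as in (a), (b) or (c) of Lemma~\ref{classS}.
\end{itemize}
\end{thm}

\begin{proof}
By Lemmas~\ref{growth} and~\ref{classS}, the growth of $H$ is at most
$\sigma/10$.
In case~(iii), note that $t \leq \log_2 n$ and $a^2 \leq n^{2/3}$.
Now apply Corollary~\ref{slow}.
\end{proof}

\section{Characters of small level}\label{sect:level}

From now on, $G = \PSL(V)$, and $\tH$ is the preimage in $\SL(V)$ of a
subgroup $H$ of $G$.
We identify the centre of $\SL(V)$ with
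$Z = \{ \lambda \in F : \lambda^n = 1 \}$.

Let $X_j$ be the set of injective linear maps $F^j \to V$,
viewed as $n \times j$ matrices.
The group $\SL(V)$ acts from the left and $\GL_j(q)$ acts from the right on
$X_j$, and on the complex permutation module $M_j$ with basis $X_j$.
The \emph{level} of $\chi \in \Irr(\SL(V))$ is the least $j \leq n$
such that $\chi$ occurs in $M_j$.
This notion is due to Guralnick, Larsen and Tiep~\cite{GLT},
who prove much sharper versions of the next lemma.

\begin{lem}\label{leveldegree}
If $\chi$ has level $j$ then $\chi(1) \geq q^{nj/12}$.
\end{lem}

\begin{proof}
Let $\rho$ be a nontrivial irreducible character of $\SL_m(q)$, $m \geq 3$.
The unipotent radical of a point stabilizer has $q^{m-1}-1$ nontrivial
characters.
They are conjugate, so all of them occur in $\rho$,
and one is fixed by a naturally embedded $\SL_{m-2}(q)$.
Hence the restriction of $\rho$ to $\SL_{m-2}(q)$ has a constituent of degree
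at most $\rho(1)/q^{m-2}$.

If $\SL_{n-2l}(q)$ has a nonzero fixed vector in $\chi$, then $\chi$ occurs in
the permutation character on $V^{2l} \times (V^*)^{2l}$.
This equals the permutation character on $V^{4l}$, so $j \leq 4l$.
We can therefore apply the first paragraph $i = \lceil j/4 \rceil$ times,
and we obtain $\chi(1) \geq q^{i(n-2i)} \geq q^{nj/12}$.
\end{proof}

For $0 \neq v \in V$, set
$\Lambda(v) = \{ \lambda \in F^\times : \lambda v \in \tH v \}$.
This is a group containing $Z$.
Consider the following two conditions.

\begin{itemize}
\item[(I)] $H$ is intransitive on the $1$-dimensional subspaces of $V$.
\item[(II)] $\Lambda(v) = Z$ for some $v \neq 0$.
\end{itemize}

\begin{lem}\label{levelone}
We have $[\chi_H,1_H] \neq 0$ for all $\chi \in \Irr(G)$ of level $1$
if and only if (I) and (II) hold.
In particular, both conditions hold if $H$ is rich.
\end{lem}

\begin{proof}
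The action of $\GL_1(q)$ splits $M_1$ into summands $M(\theta)$,
$\theta \in \Irr(F^\times)$.
As is well known, $M(\theta)$ is irreducible for $\theta \neq 1$,
and $M(1)$ is the sum of the trivial module and a nontrivial irreducible one.
The latter has a nonzero $H$-fixed vector if and only if (I) holds.
Next, $M(\theta)$ is a $G$-module if and only if $\theta$ is trivial on $Z$,
and it has a nonzero $\tH$-fixed vector if and only if $\theta$ is trivial on
some $\Lambda(v)$.
Since $F^\times/Z$ is cyclic, one such $\theta$ has kernel exactly $Z$.
The claim follows.
\end{proof}

\begin{definition}
A \emph{test pair of size $j$} for $H$ is a pair $(x,y)$ of $n \times j$
matrices over $F$ with the following properties.
\begin{itemize}
\item[(T1)]
  The matrix $x+yu$ has rank $j$ for every $j \times j$ matrix $u$ over $F$.
\item[(T2)]
  If $hx = (x+yu)g$ with $h \in \tH$ and $g \in \GL_j(q)$,
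  then $u = 0$ and $g$ is a scalar in $Z$.
\end{itemize}
\end{definition}

The next result is our main tool.
The vector $f$ in its proof is modelled on James' generators of the
$q$-analogues of Specht modules~\cite{James84}.

\begin{prop}\label{testpair}
Let $1 \leq j < n/2$, and suppose that $H$ has a test pair of size $j$.
Then $[\chi_H,1_H] \neq 0$ for every $\chi \in \Irr(G)$ of level $j$.
\end{prop}

\begin{proof}
Since $2j < n$, the $\SL(V)$-orbit of a pair $(z,z') \in X_j \times X_j$ is
determined by the set $\{ (\xi,\xi') : z\xi = z'\xi' \}$.
This set is the graph of an isomorphism $\alpha\colon U \to U'$ between
subspaces of $F^j$.
For such an $\alpha$, let $B_\alpha$ be the endomorphism of $M_j$ that sends
$z$ to the sum of all $z'$ with $z'\alpha = z|_U$.
It is the sum of the orbital operators that belong to the extensions of
$\alpha$.
Hence the $B_\alpha$ span the algebra of $\SL(V)$-endomorphisms of $M_j$.
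If $U = F^j$ then $B_\alpha$ is the right multiplication by $\alpha^{-1}$.
Otherwise $B_\alpha$ factors through the restriction map
$\rho_U\colon z \mapsto z|_U$,
whose target is isomorphic to $M_{\dim U}$.

Let $e$ be the projection of $M_j$ onto its $\chi$-isotypic component.
We can write $e = b + b'$, where $b$ is the right multiplication by an element
$\sum_g b_g g$ of the group algebra of $\GL_j(q)$,
and $b'$ is a sum of homomorphisms that factor through maps $\rho_U$ with
$U \neq F^j$.
Since $Z$ lies in the kernel of $\chi$, we may average over $Z$ and assume
that $b_{\lambda g} = b_g$ for $\lambda \in Z$.
As $\chi$ has level $j$, we have $b'e = 0$, so $be = e \neq 0$.
Thus $b_{g_0} \neq 0$ for some $g_0$.

Let $(x,y)$ be a test pair, and let $\psi$ be a nontrivial additive character
of $F$.
Writing $[z]$ for the basis vector $z \in X_j$, we use (T1) to define
\[
   f = \sum_u \psi(\mathrm{tr}\, u)\, [x+yu] \in M_j,
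\]
where $u$ runs over all $j \times j$ matrices.
If $U \neq F^j$ then $\psi \circ \mathrm{tr}$ is nontrivial on the additive
group of those $u$ that vanish on $U$.
Hence $\rho_U f = 0$, and therefore
\[
   ef = bf = \sum_{g,u} b_g\, \psi(\mathrm{tr}\, u)\, [(x+yu)g].
\]
Let $\phi$ be the $\tH$-invariant linear form on $M_j$ that adds the
coefficients along the orbit $\tH x g_0$.
By (T2), $(x+yu)g$ lies in this orbit if and only if $u = 0$ and
$g \in Zg_0$.
Thus $\phi(ef) = |Z|\, b_{g_0} \neq 0$.
So the $\chi$-isotypic component has a nonzero $\tH$-invariant linear form.
\end{proof}

We set $\kappa = 24/\sigma$.

\begin{cor}\label{criterion}
Let $1 < H < G$ have growth at most $r$, where $\kappa r \leq n/7$.
Suppose that (I) and (II) hold,
and that $H$ has a test pair of size $j$ whenever $2 \leq j < \kappa r$.
Then $H$ is a diameter three subgroup.
\end{cor}

\begin{proof}
Characters of level at least $\kappa r$ have nonzero $H$-fixed vectors by
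Lemma~\ref{leveldegree} and Proposition~\ref{largedegree}.
The others have such vectors by Lemma~\ref{levelone} and
Proposition~\ref{testpair}.
Thus $H$ is rich.
Proposition~\ref{largedegree} also applies to the Steinberg character,
of degree $q^{n(n-1)/2}$,
which is therefore a constituent of every $\varphi^G$, $\varphi \in \Irr(H)$.
\end{proof}

\section{Construction of test pairs}\label{sect:pairs}

We use a standard configuration of five subspaces.
Let $j \geq 2$, and let $e_1, \ldots, e_j$ be the standard basis of the space
of row vectors of length $j$ over some field. Set
\begin{gather*}
   A_1 = \langle e_1 \rangle, \qquad
   A_2 = \langle e_1, e_3, \ldots \rangle, \qquad
   A_3 = \langle e_2, e_4, \ldots \rangle, \\
   A_4 = \langle e_1+e_2, e_3+e_4, \ldots \rangle, \qquad
   A_5 = \langle e_2+e_3, e_4+e_5, \ldots \rangle.
\end{gather*}
Their dimensions add up to $2j$.
A matrix $g$ that stabilizes all five is scalar.
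Indeed, if $e_ig = \lambda e_i$ then $e_{i+1}g - \lambda e_{i+1}$ lies in one
of $A_2$, $A_3$ and also in one of $A_4$, $A_5$, so it is zero.

\begin{definition}
A \emph{weight system of type $(a,m)$} for $H$ consists of an $\tH$-invariant
function $\wt$ on $\bV$ and a subspace $D = D_1 \oplus \cdots \oplus D_a$ of
$V$, with $\dim D_i = m$, such that
\[
   \wt(v_1 + \cdots + v_a) = |\{ i : v_i \neq 0 \}|
   \qquad \mbox{for all } v_i \in D_i \otimes \bF.
\]
\end{definition}

As in MacWilliams' equivalence theorem for codes,
we will recover coordinates from weights.

\begin{lem}\label{weights}
Suppose that $H$ has a weight system of type $(a,m)$.
Let $j \geq 2$, set $c = \lceil j/m \rceil$, and assume $a \geq 100c^3$.
Then there is a pair $(x,y)$ with (T1) such that $hx = (x+yu)g$, $h \in \tH$,
$g \in \GL_j(q)$, implies that $u = 0$ and that $g$ is a scalar $\lambda$.
Moreover, $\lambda$ is then the eigenvalue of $h$ on a vector of weight $a$
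in $D \otimes \bF$.
\end{lem}

\begin{proof}
We write a map $z\colon F^j \to D$ as a tuple of $m \times j$ blocks
$z_1, \ldots, z_a$,
and denote by $\cR(z)$ the multiset of their row spaces.
The function $\xi \mapsto a - \wt(z\xi)$ on $\bF^{\,j}$ is the sum of the
indicator functions of the kernels of the $z_i$.
Indicator functions of distinct subspaces over an infinite field are linearly
independent.
So this function determines $\cR(z)$,
and $hx = zg$ implies $\cR(x) = \cR(z)g$ for $x, z\colon F^j \to D$.

Write each of $A_2, \ldots, A_5$ as a sum of at most $c$ subspaces of
dimension at most $m$.
Together with $U_1 = \langle e_1 \rangle$ and $U_2 = \langle e_2 \rangle$,
this yields distinct nonzero subspaces $U_1, \ldots, U_L$ of dimension at most
$m$, with $L \leq 4c+2$.
They span the row space, and only scalars stabilize all of them.

We call $3c$ of the indices $1, \ldots, a$ \emph{moving},
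and the others \emph{fixed}.
For fixed $i$, we set $y_i = 0$ and choose $x_i$ with row space some $U_l$.
We use $U_l$ exactly $(3c+1)l$ times if $l < L$,
and we use $U_L$ at least $(3c+1)L$ times.
This is possible because $3c + (3c+1)L(L+1)/2 \leq 100c^3$,
and it guarantees (T1).
Next, choose $m \times j$ matrices $P_1, \ldots, P_c$ whose rows together span
the row space.
Let $E_1$ and $E_2$ be the $m \times j$ matrices with first rows $e_1$ and
$e_2$, respectively, and all other rows zero.
For each $s \leq c$, we set $(x_i,y_i) = (E_1,P_s)$ for two moving indices,
and $(x_i,y_i) = (E_2,P_s)$ for one moving index.

Suppose that $hx = (x+yu)g$.
In both $\cR(x)$ and $\cR(x+yu)$, the multiplicity of $U_l$ lies between
$(3c+1)l$ and $(3c+1)l+3c$ if $l < L$,
that of $U_L$ is at least $(3c+1)L$,
and any other subspace has multiplicity at most $3c$.
Hence $g$ stabilizes each $U_l$, so $g$ is a scalar $\lambda$,
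and $\cR(x) = \cR(x+yu)$.
Thus $2c$ of the moving blocks of $x+yu$ have row space $U_1$,
and the other $c$ have row space $U_2$.
The row spaces of $E_1+P_su$ and $E_2+P_su$ are different,
since $e_1-e_2$ lies in neither $U_1$ nor $U_2$.
To reach the number $2c$, they must be $U_1$ and $U_2$, in this order,
for every $s$.
Then the rows of $P_su$ lie in $U_1 \cap U_2 = 0$, and so $u = 0$.

Finally, all blocks $x_i$ are nonzero.
So $x\xi$ has weight $a$ for some $\xi \in \bF^{\,j}$,
and $hx\xi = \lambda x\xi$.
\end{proof}

\begin{lem}\label{subfieldpair}
Let $F_0 = \F_{q_0}$, where $q = q_0^k$ and $k \geq 21$,
and let $\tH \leq F^\times \GL_n(q_0)$.
For $2 \leq j \leq n/7$, there is a pair $(x,y)$ with (T1) such that
$hx = (x+yu)g$, $h \in \tH$, $g \in \GL_j(q)$, implies that $u = 0$ and that
$g$ is a scalar $\lambda$ with $\lambda^n \in F_0$.
If $k > n$ then we can arrange that moreover $\lambda \in Z$.
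\end{lem}

\begin{proof}
Write $F = F_0(\omega)$.
The \emph{degree} of an element of $F$ is its degree as a polynomial in
$\omega$, taken to be less than $k$.
For $10 \leq N < k$, we consider the $F_0$-space
$R = \bigoplus_{i=0}^N \omega^i B_i$ of row vectors.
Here $B_i = A_i \leq F_0^j$ for $1 \leq i \leq 5$,
$B_6$ is any subspace of $F_0^j$, and $B_i = F_0^j$ for all other $i$.
Then $\dim R = (N-3)j + \dim B_6$.
If $k \leq n$, we take $N = 10$ and $B_6 = 0$, so that $\dim R \leq n$.
If $k > n$, we take $N = \lfloor n/j \rfloor + 3$ and choose $B_6$ such that
$\dim R = n$.
In both cases, $e := k-1-N$ satisfies $e \geq 10$ and $2e > N$.

As rows of $x$, we take bases of the spaces $\omega^i B_i$,
followed by zero rows if necessary.
For $i = 0,1,2$, the basis of $\omega^{7+i}B_{7+i}$ consists of the vectors
$\omega^{7+i}e_l$, and the corresponding rows of $y$ are $\omega^{ie}e_l$.
All other rows of $y$ are zero.
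The rows that come from $B_0$ ensure (T1).

Suppose that $hx = (x+yu)g$, where $h = \mu h_0$ with $\mu \in F^\times$ and
$h_0 \in \GL_n(q_0)$.
Set $g_1 = \mu^{-1}g$.
The rows of $(x+yu)g_1 = h_0x$ lie in $R$,
so $\omega^i B_i g_1 \subseteq R$ for $i \neq 7,8,9$.
The case $i = 0$ shows that the entries of $g_1$ have degree at most $N$.
Assume that some entry has degree $\delta \geq 1$,
and set $i = \max\{10, N+1-\delta\}$.
Then $i \leq N$ and $N < i+\delta \leq N+10 < k$,
which contradicts $\omega^i B_i g_1 \subseteq R$.
Hence $g_1 \in \GL_j(q_0)$.
Now the cases $i = 1, \ldots, 5$ show that $g_1$ is a scalar
$\gamma \in F_0$.

It follows that the rows of $yu$ lie in $R$.
For each entry $z$ of $u$, the elements $z$, $\omega^e z$ and $\omega^{2e}z$
thus have degree at most $N$.
As $N+e < k$, multiplication by $\omega^e$ raises the degree of such an
element by exactly $e$, unless it is zero.
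Since $2e > N$, we get $u = 0$.

Finally, $\lambda = \mu\gamma$ and $\mu^n \det h_0 = 1$,
so $\lambda^n \in F_0$.
If $k > n$ then the rows of $x$ are linearly independent over $F_0$.
Then $h_0x = \gamma x$ forces $h_0 = \gamma$, and $\lambda = h \in Z$.
\end{proof}

\begin{lem}\label{singerpair}
Let $n$ be a prime, let $V = \F_{q^n}$, and suppose that $\tH$ consists of
maps $z \mapsto \beta z^\tau$, with $\tau$ in the Galois group of $V$ over
$F$.
Then $H$ has growth at most $4$.
If $j \geq 2$ and $n$ is large in terms of $j$,
then $H$ has a test pair of size $j$.
\end{lem}

\begin{proof}
Each non-scalar $h \in \tH$ has a minimal polynomial of degree $n$.
For $\tau = 1$ this holds because $n$ is prime,
and for $\tau \neq 1$ it follows from the linear independence of the powers of
$\tau$.
So a nonzero polynomial of degree $i$ in $h$ has a kernel of dimension at
most $i$.
In particular $\nu(h) = n-1$, and $|\tH| \leq nq^n$ gives the growth bound.

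Choose $x$ and $y$ independently and uniformly at random.
For given $h$, $u$, $g$, we bound the probability $\pi$ that $hx = (x+yu)g$.
If $u$ has rank $\rho$, the equation has probability at most $q^{-n\rho}$
for each given $x$.

Suppose that $h$ is not scalar.
If $\rho = 1$, choose $\xi \neq 0$ with $ug\xi = 0$.
The equation implies $hx\xi = xg\xi$.
This condition involves only $x$ and has probability at most $q^{1-n}$,
so $\pi \leq q^{1-2n}$.
If $\rho = 0$, the columns of $x$ are annihilated by the characteristic
polynomial of $g$, evaluated at $h$, so $\pi \leq q^{j(j-n)}$.
Thus $\pi \leq q^{j^2-2n}$ for every $\rho$.
If $h = \lambda \in Z$ and $(u,g) \neq (0,\lambda)$, then $\pi \leq q^{-n}$.
Also, each $x+yu$ has rank less than $j$ with probability at most $q^{j-n}$.
Altogether, $(x,y)$ fails to be a test pair with probability at most
\[
   q^{2j^2}\big(nq^{j^2-n} + nq^{-n}\big) + q^{j^2+j-n} < 1. \qedhere
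\]
\end{proof}

\section{Linear groups}\label{sect:linear}

We can now state the classification.
For an integer $e$, let $\mathrm{P}(e)$ be the following condition:
\[
   \mbox{$q$ is even, or $e$ is even, or $-1$ is not an $n$-th power in $F$.}
\]

\begin{table}[htpb]
\begin{center}
\small
\begin{tabular}{|c|l|l|} \hline
Class & Type of $H$ & Condition \\ \hline
$\cC_1$ & parabolic & never \\ \hline
$\cC_2$ & $\GL_{n/2}(q) \wr S_2$ & never \\
        & $\GL_m(q) \wr S_t$, $m \geq 2$, $t \geq 3$ & $(q-1) \mid n$ \\
        & $\GL_1(q) \wr S_n$ & $\mathrm{P}(1)$ \\ \hline
$\cC_3$ & $\GL_m(q^k)$, $m \geq 2$ & never \\
        & $\GL_1(q^n)$ & $n \mid (q-1)$ \\ \hline
$\cC_4$ & $\GL_a(q) \otimes \GL_b(q)$, $2 \leq a < b$ & $(q-1) \mid n$ \\
\hline
$\cC_5$ & $\GL_n(q_0)$, $q = q_0^2$ & never \\
        & $\GL_n(q_0)$, $q = q_0^k$, $k \geq 3$
        & $k > n$ or $\gcd(n(q_0-1),q-1) \mid n$ \\ \hline
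$\cC_6$ & symplectic type normalizer & always \\ \hline
$\cC_7$ & $\GL_a(q) \wr S_2$, $n = a^2$ & $\mathrm{P}(a(a-1)/2)$ \\
        & $\GL_a(q) \wr S_t$, $n = a^t$, $t \geq 3$ & always \\ \hline
$\cC_8$ & classical & never \\ \hline
$\cS$   & $\PSL_d(q)$ on alternating matrices
        & $d$ even or $(q-1) \mid n$ \\
        & $\PSL_d(q)$ on symmetric matrices, $q$ odd & $\mathrm{P}(d-1)$ \\
        & $\PSL_d(q^2)$ on Hermitian matrices & $\mathrm{P}(d(d-1)/2)$ \\
        & all others & always \\ \hline
\end{tabular}
\caption{Maximal subgroups of $\PSL_n(q)$ and the condition for diameter $3$}
\label{table}
\end{center}
\end{table}

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following holds for all
$n \geq C$ and all prime powers $q$.
Let $H$ be a maximal subgroup of $G = \PSL_n(q)$, and suppose that $H$ is not
of one of the types
\begin{equation}\label{excluded}
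   \begin{array}{lll}
   \GL_m(q) \wr S_t          & \mbox{in $\cC_2$, with} & 3 \leq t < C, \\
   \GL_a(q) \otimes \GL_b(q) & \mbox{in $\cC_4$, with} & 2 \leq a < C, \\
   \GL_n(q^{1/k})            & \mbox{in $\cC_5$, with} & 3 \leq k < C.
   \end{array}
\end{equation}
Then the following assertions are equivalent:
\begin{itemize}
\item[(a)] $\Gamma(G,H)$ has diameter $3$.
\item[(b)] $H$ is rich in $G$.
\item[(c)] The condition in Table~\ref{table} holds.
\end{itemize}
For the types~(\ref{excluded}), it is still true that (b) implies (c).
\end{thm}

We first remove the subgroups that are never rich.
For most of the others, we show that the condition in the table is equivalent
to (I) and (II), and then apply Corollary~\ref{criterion}.

\begin{lem}\label{never}
The subgroups marked ``never'' in Table~\ref{table} are not rich.
\end{lem}

\begin{proof}
The symplectic groups in $\cC_8$, and the groups in $\cC_3$ with $m \geq 2$,
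are transitive on the nonzero vectors. So they violate~(I).

The parabolic subgroups, the unitary groups in $\cC_8$,
and the groups of the types $\GL_{n/2}(q) \wr S_2$ and $\GL_n(q^{1/2})$
all have order at least $q^{n^2/2-2}/(4n)$.
By \cite{LMT}, the largest character degree $b(G)$ of $G$ is
$O((\log n)^3 q^{n(n-1)/2})$.
Thus $|H| > b(G)$, and $H$ is not rich by \cite[Proposition~4.1]{BHHK}.

It remains to consider the case where $q$ is odd and $\tH \geq \SO(V)$.
Let $\alpha$ be a character of $\GL_2(q)$ that is trivial on the scalars.
Inflate it to the stabilizer in $\SL(V)$ of a $2$-dimensional subspace,
and induce it to $\SL(V)$. This gives a character of $G$.
By Witt's theorem, the stabilizer in $\SO(V)$ of a $2$-dimensional subspace
$W$ induces on $W$ its full isometry group $I(W)$.
By Mackey decomposition, it suffices to find $\alpha$ such that no $I(W)$ has
a nonzero fixed vector in $\alpha$.

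If $q = 3$, we take the determinant, with values $\pm 1$,
since $I(W)$ contains a conjugate of $\diag(1,-1)$.
If $q > 3$, let $\theta$ be a faithful character of $F^\times$.
We induce $\alpha$ from the character $\theta(\lambda/\lambda')$ of the
stabilizer of a line $\ell$,
where $\lambda$ and $\lambda'$ are the eigenvalues on $\ell$ and $W/\ell$.
We must then show that every line $\ell \leq W$ is stabilized by an isometry
with $\lambda \neq \lambda'$.
If $\ell$ has an orthogonal complement in $W$, we use $\diag(1,-1)$.
Otherwise $\ell$ is isotropic and $W$ is hyperbolic,
and we use $\diag(\lambda,\lambda^{-1})$ with $\lambda^2 \neq 1$.
\end{proof}

\begin{lem}\label{three}
If the maximal subgroup $H \in \cS$ is not covered by
Theorem~\ref{classical}, then $\tH = \hH \cap \SL(V)$,
where $V$ and $\hH$ are as follows.
\begin{itemize}
\item[(i)]
  $V$ is the space of alternating $d \times d$ matrices over $F$,
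  or (for odd $q$) that of symmetric ones.
  The group $\hH$ consists of the maps $X \mapsto cAXA^\top$,
  with $c \in F^\times$ and $A \in \GL_d(q)$.
\item[(ii)]
  $V$ is the space of Hermitian $d \times d$ matrices over $\F_{q^2}$.
  The group $\hH$ is generated by the transposition and the maps
  $X \mapsto cAX\overline{A}^\top$,
  with $c \in F^\times$ and $A \in \GL_d(q^2)$.
\end{itemize}
\end{lem}

\begin{proof}
By the definition of $\cS$, the covering group of the socle $S$ fixes no
nondegenerate bilinear or Hermitian form on $V$,
and $V$ is not defined over a proper subfield of $F$.
The first property excludes case~(a) of Lemma~\ref{classS},
symplectic and orthogonal groups $S$, and the adjoint module,
since these modules are self-dual.
It also excludes $S = \PSU_d(Q)$,
where $F \subseteq \F_{Q^2}$ and $V^*$ is the $Q$-th Frobenius twist of $V$.
So $S = \PSL_d(Q)$ and $F \subseteq \F_Q$.

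In case~(b) we have $Q = q$, and $S \neq G$ leaves the two modules in~(i).
In case~(c), $Q$ is $q$ or $q^2$.
By Steinberg's theorem, an automorphism of $S$ that fixes the isomorphism type
of $\bV$ permutes the two tensor factors.
If $Q = q$, this puts $H$ properly inside a member of $\cC_7$,
contrary to maximality.
If $Q = q^2$, the $q$-th Frobenius twist swaps the factors,
and we get the module in~(ii).
In the three remaining cases, the automorphisms that fix the isomorphism type
of $\bV$ are generated by the inner and diagonal ones and, in~(ii),
by the field automorphism of order $2$.
Thus $\hH$ is the full normalizer in $\GL(V)$.
\end{proof}

\begin{lem}\label{weightcases}
Let $H$ lie in $\cC_2$ with $t \geq 3$, or in $\cC_4$,
or in $\cC_7$ with $t = 2$, or let $H$ be as in Lemma~\ref{three}.
Then (I) holds, and (II) is equivalent to the condition in Table~\ref{table}.
If (II) holds, and if $t$ is large in the case $\cC_2$ and $a$ is large in the
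case $\cC_4$, then $H$ is a diameter three subgroup.
\end{lem}

\begin{proof}
\textit{Step 1: weight systems.}
In the case $\cC_2$, let $\wt$ count the nonzero components. The type is
$(t,m)$.
In the cases $\cC_4$ and $\cC_7$, we view $V$ as the space of $a \times b$
matrices, $a \leq b$, and let $\wt$ be the rank.
We choose $a$ disjoint sets of $m = \lfloor b/a \rfloor$ columns,
and let $D_i$ consist of the matrices supported on the $i$-th row and the
$i$-th set of columns. The type is $(a,m)$.
For symmetric and Hermitian matrices, we take the rank and the space $D$ of
diagonal matrices. The type is $(d,1)$.
(In the Hermitian case, $\bV$ is the space of all $d \times d$ matrices over
$\bF$.)
For alternating matrices, we take half the rank and the space $D$ of matrices
supported on $\lfloor d/2 \rfloor$ consecutive diagonal $2 \times 2$ blocks.
The type is $(\lfloor d/2 \rfloor, 1)$.
In each case the weights $1$ and $2$ occur, so (I) holds.

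\textit{Step 2: eigenvalues.}
We have $\tH = \hH \cap \SL(V)$, where $\hH$ is the corresponding subgroup of
$\GL(V)$, which contains all scalars.
So $\lambda \in \Lambda(v)$ if and only if $v$ is fixed by an element of $\hH$
of determinant $\lambda^{-n}$.
We will find a group $\Lambda \leq F^\times$ with two properties:

\begin{itemize}
\item[($\alpha$)]
  $\Lambda \leq \Lambda(v)$ for all $v \neq 0$.
\item[($\beta$)]
  If $h \in \tH$ has the eigenvalue $\lambda \in F$ on a vector
  $w \in D \otimes \bF$ whose components are all nonzero,
  then $\lambda \in \Lambda$.
\end{itemize}

Then (II) is equivalent to $\Lambda = Z$.

In three cases we can take $\Lambda = F^\times$,
so that (II) means $(q-1) \mid n$.
For $\cC_2$ with $m \geq 2$, each $v$ is fixed by elements of every
determinant.
For $\cC_4$, the rows of $v$ do not span $F^b$, so $v$ is fixed by some
$B \in \GL_b(q)$ with $\det B = \lambda^{-b}$.
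Its determinant on $V$ is $\lambda^{-n}$.
For alternating matrices with $d$ odd, we may assume $v \in D$.
The map $X \mapsto cAXA^\top$ with
$A = \diag(c^{-1},1,\ldots,c^{-1},1,1)$ fixes $v$ and has determinant
$c^n(\det A)^{d-1} = c^{(d-1)/2}$.
So we take $c = \lambda^{-d}$.

In each of the other cases, we name an element $\tau \in \hH$,
of determinant $\varepsilon = \pm 1$,
such that every $v$ is fixed by an $\hH$-conjugate of $\tau$.
We also check that the elements of $\hH$ fixing a vector $w$ as in~($\beta$)
have determinant $1$ or $\varepsilon$.
Then $\Lambda = \{ \lambda : \lambda^n \in \{1,\varepsilon\} \}$ has both
properties, and $\Lambda = Z$ is the condition in the table.

\begin{itemize}
\item
  For $\GL_1(q) \wr S_n$, let $\tau$ swap two coordinates, so
  $\varepsilon = -1$.
  Every $v$ is conjugate to a vector with entries $0$ and $1$,
  two of which are equal.
  The nonzero entries of a monomial matrix that fixes $w$ have product $1$.
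\item
  For $\cC_7$ (put $d = a$) and for Hermitian matrices, let $\tau$ be the
  transposition, so $\varepsilon = (-1)^{d(d-1)/2}$.
  Every $v$ is conjugate to a diagonal matrix.
  The elements of $\hH$ act on $\bV$ as $X \mapsto A\,\tau^i(X)B$,
  with determinant $(\det A \det B)^d \varepsilon^i$.
  If the nonsingular matrix $w$ is fixed then $\det A \det B = 1$.
\item
  For symmetric matrices, let $\tau$ be given by $c = 1$ and
  $A = \diag(-1,1,\ldots,1)$, so $\varepsilon = (-1)^{d-1}$.
  Again, every $v$ is conjugate to a diagonal matrix.
  The map $X \mapsto cAXA^\top$ has determinant $c^n(\det A)^{d+1}$,
  where $n = d(d+1)/2$.
  If it fixes $w$ then $c^d(\det A)^2 = 1$.
  So its determinant is $1$ for odd $d$, and $\pm 1$ for even $d$.
\item
  For alternating matrices with $d$ even, let $\tau = 1$.
  The determinant of $X \mapsto cAXA^\top$ is $(c^{d/2}\det A)^{d-1}$.
  If this map fixes $w$, the Pfaffian shows that $c^{d/2}\det A = 1$.
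\end{itemize}

\textit{Step 3: test pairs.}
Assume (II), so that $\Lambda = Z$.
By ($\beta$), the pairs from Lemma~\ref{weights} are test pairs.
Let $r$ be as in Lemma~\ref{growth}.
In order to apply Corollary~\ref{criterion}, we need $\kappa r \leq n/7$,
and the inequality in Lemma~\ref{weights} for $j < \kappa r$.

For $\cC_2$ with $m \geq \log_2 n$, we have
$\kappa r \leq 9\kappa m = 9\kappa n/t$
and $\lceil j/m \rceil \leq 9\kappa+1$. So it suffices that $t$ is large.
For $\cC_2$ with $m < \log_2 n$, we have $\kappa r \leq 9\kappa\log_2 n$ and
$t > n/\log_2 n$. So it suffices that $n$ is large.
For $\cC_4$, we have $\kappa r = 4\kappa n/a^2 \leq 8\kappa m$.
So it suffices that $a$ is large.
In the remaining cases, $r$ is bounded by Lemma~\ref{growth}~(iii) and~(vi),
while the number of summands $D_i$ is at least $\sqrt{n}/2$.
\end{proof}

\begin{lem}\label{subfieldcase}
Let $H \in \cC_5$ be of type $\GL_n(q_0)$,
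where $q = q_0^k$ for an odd prime $k$.
Then (I) holds, and (II) is equivalent to the condition in Table~\ref{table}.
If (II) holds and $k$ is large, then $H$ is a diameter three subgroup.
\end{lem}

\begin{proof}
We have $\tH = F^\times\GL_n(q_0) \cap \SL(V)$.
The dimension over $F_0 = \F_{q_0}$ of the span of the coordinates of $v$
is invariant under $F^\times\GL_n(q_0)$, so (I) holds.
The group $\Lambda = \{ \lambda \in F^\times : \lambda^n \in F_0 \}$ has order
$\gcd(n(q_0-1),q-1)$.
Thus the table asks that $k > n$ or $\Lambda = Z$.

If $k > n$, choose $v$ with $F_0$-independent coordinates.
An eigenvalue in $F$ of $h_0 \in \GL_n(q_0)$ has degree at most $n$ over
$F_0$, so it lies in $F_0$.
If $v$ is an eigenvector of $h_0$, it follows that $h_0$ is scalar.
Hence $\Lambda(v) = Z$.

Now let $k \leq n$.
If the coordinates of $v$ are $F_0$-dependent, then $v$ is fixed by elements
of $\GL_n(q_0)$ of every determinant.
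So $\Lambda \leq \Lambda(v)$, with equality if $v \in F_0^n$.
If they are independent, then $k = n$ and they form a basis of $F$ over $F_0$.
In this case, $\Lambda(v)$ contains all $(q-1)/(q_0-1) > n$ elements of norm
$1$, so $\Lambda(v) \neq Z$.
Thus (II) is equivalent to $\Lambda = Z$.

If (II) holds, the pairs from Lemma~\ref{subfieldpair} are therefore test
pairs.
With $r = 2n/k$, Corollary~\ref{criterion} applies as soon as
$k \geq \max\{21, 14\kappa\}$.
\end{proof}

\begin{lem}\label{singercase}
Let $H \in \cC_3$ be of type $\GL_1(q^n)$.
Then (II) holds, and (I) is equivalent to $n \mid (q-1)$.
If (I) holds then $H$ is a diameter three subgroup.
\end{lem}

\begin{proof}
Here $n$ is an odd prime, so the Galois automorphisms of $V = \F_{q^n}$ have
determinant $1$.
Hence $\tH$ consists of the maps $z \mapsto \beta z^\tau$ with $\beta$ of norm
$1$, and its orbits on $V \setminus \{0\}$ are the fibres of the norm map.
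A scalar $\lambda$ multiplies the norm by $\lambda^n$.
So (II) holds, and $H$ has $\gcd(n,q-1)$ orbits on the $1$-dimensional
subspaces.
The last claim follows from Lemma~\ref{singerpair} and
Corollary~\ref{criterion}, with $r = 4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We know that (a) implies (b).
By Aschbacher's theorem, $H$ belongs to a row of Table~\ref{table}.
The rows marked ``never'' are settled by Lemma~\ref{never},
and those marked ``always'' by Theorem~\ref{classical} and Lemma~\ref{three}.
For the other rows, Lemmas~\ref{weightcases}, \ref{subfieldcase}
and~\ref{singercase} show that (c) is equivalent to (I) and (II) together.
So (b) implies (c), by Lemma~\ref{levelone},
with no restriction on $t$, $a$ or $k$.
The same three lemmas show that (c) implies (a) outside the
types~(\ref{excluded}), if $C$ is large.
\end{proof}

\section{Consequences and open cases}\label{sect:final}

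Let $C$ be as in Theorem~\ref{main}.

\begin{cor}\label{two}
There is an absolute constant $c > 0$ with the following property.
If $n \geq C$ and $H$ is a maximal subgroup of $G = \PSL_n(q)$ with
$|H| \leq |G|^c$,
then $\Gamma(G,H)$ has diameter $3$ if and only if (I) and (II) hold.
\end{cor}

\begin{proof}
For small $c$, the bound on $|H|$ excludes the types~(\ref{excluded}).
It also excludes the rows marked ``never'', except for the one in $\cC_3$,
where (I) fails.
In the rows marked ``always'', (I) and (II) hold by Lemma~\ref{levelone}.
In the other rows, they are equivalent to~(c).
\end{proof}

\begin{cor}\label{complete}
Let $n \geq C$.
Suppose that $q > (n+1)^C$, or that $q$ is a prime such that $q-1$ does not
divide $n$.
Then (a), (b) and (c) in Theorem~\ref{main} are equivalent for all maximal
subgroups of $\PSL_n(q)$.
\end{cor}

\begin{proof}
For the types~(\ref{excluded}), condition~(c) implies that $n$ is divisible by
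$q-1$, or by $q_0-1$ where $q = q_0^k$ and $3 \leq k < C$.
Our hypothesis rules this out, so these subgroups are not rich.
\end{proof}

\begin{example}
For $q = 2$, condition~(II) is always satisfied.
So if $n \geq C$, a maximal subgroup of $G = \SL_n(2)$ of order at most
$|G|^c$ is a diameter three subgroup unless it lies in $\cC_3$.
Fixing $t \geq C$ and letting $m$ grow, we see that the subgroups
$\GL_m(2) \wr S_t$ of $\SL_{mt}(2)$ are diameter three subgroups of order
$|G|^{1/t+o(1)}$.
\end{example}

\begin{example}
The entries for linear groups in \cite[Table~3]{BHHK} satisfy the conditions
of Table~\ref{table}, although their dimensions are too small for our proof.
The subgroup $19\!:\!3$ of $\PSL_3(7)$ has $n \mid (q-1)$.
The subgroups $7^2\!:\!S_3$ and $\PSL_3(2)$ of $\PSL_3(8)$ satisfy
$\mathrm{P}(1)$ and the subfield condition, respectively.
The subgroups $A_4 < \PSL_2(27)$ and $A_5 < \PSL_2(125)$ are subfield
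subgroups with $k > n$.
\end{example}

\begin{rem}
We have not computed $C$, which depends on the constant in~(\ref{LT}).
We do not know which subgroups of the types~(\ref{excluded}) are rich
when they satisfy the condition in Table~\ref{table}.
For unitary, symplectic and orthogonal groups,
we have proved only Theorem~\ref{classical}.
Our approach to their other maximal subgroups would require an analogue of
Proposition~\ref{testpair} for spaces with a form.
\end{rem}

\end{document}
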